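\documentclass[a4paper,onecolumn,amsmath,amssymb,pra]{revtex4-1}
\newtheorem{result}{Result}
\newtheorem{proposition}{Proposition}
\newcommand{\ncol}{n_{\mathrm{col}}}
\newcommand{\Oi}{O(h^\infty)}

\begin{document}

\title{Quantization of roton fingers in a trapped dipolar Bose-Einstein condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the roton spectrum of a pancake shaped dipolar condensate from the three-dimensional Bogoliubov-de Gennes equations in the limit of large trap aspect ratio $\lambda$. The squared energies along each roton finger obey a Bohr-Sommerfeld rule that involves only the dispersion of a uniform slab and the column density. Its error is $O(\lambda^{-2})$, while the level spacing is of order $\lambda^{-1}$. The coupling of rotons to phonons is smaller than any power of $1/\lambda$. The rule holds up to the instability, where the lowest finger becomes linear in the angular momentum and the base of finger $n$ has an energy proportional to $\sqrt n$. For a biconcave condensate with peak density at radius $\rho_{\max}$ we show that the softest roton has angular momentum $k_{\rm rot}(\rho_{\max}^2-\rho_c^2)^{1/2}$, where $\rho_c$ scales as $\lambda^{2/3}$ axial oscillator lengths. Smaller rings soften through a radial roton.
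\end{abstract}

\maketitle

\section{Introduction}

A dipolar Bose-Einstein condensate (BEC) that is tightly confined along the polarization axis can have a roton minimum in its excitation spectrum \cite{Santos}. These excitations have been observed in elongated \cite{Chomaz} and oblate \cite{Schmidt} traps. In the oblate case they carry an angular momentum projection $m$, and the mode that softens first can be radial ($m=0$) or angular ($m\neq0$) \cite{Ronen}.

Bisset, Baillie and Blakie \cite{Bisset} found numerically that trapped rotons form chains in the spectrum, which they called \textit{fingers} and labeled by $n=0,1,\dots$. The closest analytic theory is that of Jona-Lasinio, {\L}akomy and Santos \cite{JL}, who expanded a local spectrum to second order about its minimum and requantized it. The computed fingers depart from that theory. They are unequally spaced, become linear in $m$, drift in momentum and have narrow avoided crossings with phonons. Reference \cite{Bisset} records a suggestion of Santos that the unexpanded local spectrum may account for many of the anharmonic effects. For ring shaped condensates it proposes the estimate $m_{\rm soft}\approx k_{\rm rot}\rho_{\max}$ for the softest mode, and the same estimate appears in later work \cite{Juhasz}. Bohr-Sommerfeld rules have been studied for contact interactions \cite{Csordas}, but we know of no description of trapped rotons with a controlled error.

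In this paper we give such a description for large aspect ratio $\lambda$. We start from the three-dimensional equations and make no Gaussian or Thomas-Fermi ansatz for the axial profile. We obtain a quantization rule for whole fingers, which establishes a precise form of Santos's suggestion, and we show that rotons decouple from the other modes to all orders in $1/\lambda$. We then derive a law for the squared energies that holds up to the instability. Finally we solve the transition from radial to angular rotons. We find that a biconcave density is not sufficient for an angular roton, and that $k_{\rm rot}\rho_{\max}$ overestimates $m_{\rm soft}$ by an amount that grows with $\lambda$.

\section{Formalism}

\subsection{Scaled equations}

We consider $N_0$ atoms of mass $M$, polarized along $z$, in a trap with frequencies $\omega_\rho$ and $\omega_z=\lambda\omega_\rho$. The Fourier transform of the interaction is $g+g_{\rm dd}(3\cos^2\theta_{\mathbf k}-1)$, with $g_{\rm dd}>0$ and $g+2g_{\rm dd}>0$. Our units are $\hbar\omega_z$ and $a_z=\sqrt{\hbar/M\omega_z}$, and the small parameter is $h=1/\lambda$. We write $\mathbf y$ for the in-plane position, $\mathbf x=h\mathbf y$ and $r=|\mathbf x|$. The in-plane potential is
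\begin{equation}
V(r)=\tfrac12r^2+V_1e^{-r^2/r_1^2},\qquad V_1\ge0,
\end{equation}
which includes the Gaussian perturbation of Ref.~\cite{Bisset}.

After absorbing $N_0(g+2g_{\rm dd})$ into the density $\psi^2$, the Gross-Pitaevskii equation (GPE) is $L_-\psi=0$, with
\begin{align}
L_-&=-\tfrac12\nabla_y^2+H_z+V-\mu+\psi^2-\Phi,\qquad \Phi=\gamma K\psi^2,\\
L_+&=L_-+2\psi(1-\gamma K)\psi .
\end{align}
Here $H_z=\frac12(-\partial_z^2+z^2-1)$ and $\gamma=3g_{\rm dd}/(g+2g_{\rm dd})$. At in-plane wavenumber $k$ the operator $K$ acts in $z$ with kernel $\frac k2e^{-k|z-z'|}$. In terms of the column density $\ncol=\int\psi^2dz$, the interaction parameter of Ref.~\cite{Bisset} is
\begin{equation}
D=\frac{\gamma\lambda^{3/2}}{4\pi}\int\ncol\,d^2x .\label{D}
\end{equation}
The Bogoliubov-de Gennes (BdG) equations for $f=u+v$ read
\begin{equation}
L_+L_-f=\epsilon^2f,\qquad u-v=L_-f/\epsilon .\label{BdG}
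\end{equation}
We normalize $\langle f,L_-f\rangle=1$. The values $\epsilon^2$ are the eigenvalues of the self-adjoint operator $T=L_-^{1/2}L_+L_-^{1/2}$.

\subsection{The uniform slab}

For $\nu>0$ let $\phi_\nu(z)$ be the positive solution of $(H_z+\phi^2)\phi=\nu\phi$, and set $\phi_\nu=0$ for $\nu\le0$. Let $N(\nu)=\int\phi_\nu^2dz$. We use the following standard properties, for bounded $\nu$. The function $\phi_\nu$ increases smoothly with $\nu>0$ and has Gaussian decay, $N'>0$ there, and $\phi_\nu^2$ is Lipschitz in $\nu$ in the $L^1$ norm. Also $H_z+\phi_\nu^2-\nu\ge0$ and $H_z+3\phi_\nu^2-\nu\ge c\nu$. Throughout, $c$ and $C$ denote positive constants independent of $h$.

The slab versions of $L_-$ and $L_+$ are
\begin{equation}
a=\tfrac12k^2+H_z+\phi_\nu^2-\nu,\qquad b=a+2\phi_\nu[1-\gamma K(k)]\phi_\nu .
\end{equation}
The lowest eigenvalue $\Lambda(k,\nu)$ of $ba$ is the square of the slab dispersion. It is simple when $\Lambda\ge0$. Indeed, zero is then the lowest eigenvalue of $b-\Lambda a^{-1}$, which is a Schr\"odinger operator minus an operator with a positive kernel, so the Perron-Frobenius theorem applies. Hence $\Lambda$ is smooth for $k,\nu>0$ wherever it is nonnegative or slightly negative. We denote its real eigenfunction by $\Gamma_0$, with $\langle\Gamma_0,a\Gamma_0\rangle=1$.

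Let $\nu_c$ be the first $\nu$ at which $\Lambda$ vanishes for some $k>0$. We take $h\to0$ at fixed $\gamma$ and $r_1$, with $\mu$ and $V_1$ convergent. In the limit we require $0<\nu_{\max}\equiv\max(\mu-V)\le\nu_c$, and $V'\ne0$ on the boundary of the \textit{bulk} $\{V<\mu\}$.

The roton regime \cite{Santos,JL} is defined by the following property of the slab, which we assume. For $\nu$ near $\nu_{\max}$, the function $\Lambda$ has a local minimum $\Delta^2$ at $k=k_r>0$, where
\begin{equation}
A\equiv\tfrac12\partial_k^2\Lambda>0,\qquad\partial_\nu\Lambda<0 .\label{R}
\end{equation}
If $\nu_{\max}=\nu_c$, we also assume that $k_r$ is the only zero of $\Lambda(\cdot,\nu_c)$ in $k>0$.

\subsection{The condensate}

We define the local chemical potential $\nu(r)$ from the actual column density,
\begin{equation}
N(\nu(r))=\ncol(r).\label{nu}
\end{equation}
The symbol $\Oi$ means smaller than every power of $h$. The following input is proved in the Appendix.

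\begin{proposition}
For small $h$ there is a positive, cylindrically symmetric $\psi$, continuous in $\mu$, that solves the GPE up to $\Oi$. On compact subsets of the bulk, with all derivatives in $\mathbf x$ and $z$,
\begin{align}
&\psi=\phi_{\nu(r)}+O(h^2),\qquad\mu-V+\Phi=\nu(r)+O(h^2(1+|z|)),\label{LDA}\\
&\nu=\mu-V+\tfrac12\gamma h\,(-\nabla_x^2)^{1/2}N(\mu-V)+O(h^{3/2}).\label{nuexp}
\end{align}
The error in $\psi$ decays rapidly in $z$. There is an exact, stable solution within $\Oi$ of $\psi$ if $\nu_{\max}<\nu_c$ in the limit. The same holds for $\nu_{\max}\to\nu_c$, provided the lowest roton level $E_{\min}$ defined below is at least $h^J$ for some fixed $J$.
\end{proposition}

We call this exact solution the condensate. The construction of the roton levels uses only Eq.~(\ref{LDA}), so they are already defined for the approximate solution.

\section{Results}

\subsection{Roton fingers}\label{fingers}

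Let $\boldsymbol\xi$ be the in-plane momentum, with $k=|\boldsymbol\xi|$, $s=\mathbf x\cdot\boldsymbol\xi/k$ and $\ell=x_1\xi_2-x_2\xi_1$. Then $r^2=s^2+\ell^2/k^2$. For angular momentum projection $m$ we put $\ell=hm$ and define
\begin{equation}
p_\ell(k,s)=\Lambda\Big(k,\;\nu\big(\sqrt{s^2+\ell^2/k^2}\big)\Big).\label{p}
\end{equation}
A \textit{pocket} is a union of components of $\{p_\ell\le E_1\}$, with $E_1$ a regular value, that is compact in $k>0$ and lies over the bulk. Such pockets surround the roton minimum. A pocket is \textit{simple} if it is connected and its only critical point is a nondegenerate minimum. Let $S(E,\ell)$ be the area of the part of the pocket where $p_\ell\le E$. We fix $E_2<E_1$. All estimates are uniform over compact families of pockets of the limiting profile $\mu-V$, so both $n$ and $m$ may be of order $\lambda$.

\begin{result}
Each pocket defines a one-dimensional operator $P_m$ with Weyl symbol $p_\ell+O(h^2)$ in the pocket. Its eigenvalues $E_{nm}\le E_2$, the \emph{roton levels}, have these properties.

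(i) Each level belongs to a normalized state $f_{nm}$ that satisfies Eq.~(\ref{BdG}) up to $\Oi$. The exact BdG spectrum contains $\epsilon_{nm}^2=E_{nm}+\Oi$, with multiplicity.

(ii) No roton is missed. If a BdG mode in sector $m$ has $\epsilon^2\le E_2$ at a distance at least $h^J$ from all eigenvalues of $P_m$, its lowest-band amplitude in the pocket is $\Oi$.

(iii) For a simple pocket,
\begin{equation}
S(\epsilon_{nm}^2,hm)=2\pi h\,(n+\tfrac12)+O(h^2),\qquad n=0,1,\dots\label{BS}
\end{equation}
\end{result}

Suppose the density decreases outward and $\partial_\nu\Lambda<0$ throughout the pocket. Let $\rho_\epsilon(k)$ be the physical radius at which the local dispersion equals $\epsilon$ at wavenumber $k$. Then Eq.~(\ref{BS}) becomes
\begin{equation}
\int_{k_-}^{k_+}\sqrt{\rho_\epsilon(k)^2-m^2/k^2}\;dk=\pi(n+\tfrac12)+O(1/\lambda),
\end{equation}
where $k_\pm$ are the zeros of the integrand. Using Eq.~(\ref{nuexp}) in place of Eq.~(\ref{nu}) gives a rule built from slab data alone. Its error in $\epsilon^2$ is $O(h^{3/2})$, still small compared with the level spacing.

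\subsubsection{Reduction to one band}

We adapt the standard reduction of multicomponent wave equations \cite{LF,PST} to the product $L_+L_-$. We use the Weyl calculus \cite{Zworski}, in which symbols multiply as $p\#q=pq+\frac h{2i}\{p,q\}+O(h^2)$.

Work in a bounded, rotation invariant region $\mathcal O$ of $(\mathbf x,\boldsymbol\xi)$ that contains the pocket and stays away from $k=0$ and from the edge of the bulk. There $K$ is a smooth multiplier. By Eq.~(\ref{LDA}), $L_\pm$ have symbols, valued in operators in $z$, of the form
\begin{equation}
l_-=a+O(h^2),\qquad l_+=b+ihb_1+O(h^2).
\end{equation}
Here $a$ and $b$ are evaluated at $(k,\nu(r))$, and $b_1$ is real. The absence of a real term of order $h$ is the reason for the choice (\ref{nu}).

We seek $\Gamma=\Gamma_0+h\Gamma_1+\cdots$, valued in Schwartz functions of $z$, and a scalar $p=\Lambda+hp_1+\cdots$ with $l_+\#l_-\#\Gamma=\Gamma\#p$. At order $h^j$ this reads
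\begin{equation}
(ba-\Lambda)\Gamma_j-p_j\Gamma_0=R_j,
\end{equation}
where $R_j$ is fixed by lower orders. Since $\Lambda$ is simple, with left eigenvector $a\Gamma_0$, the equation is solved by taking $p_j=-\langle a\Gamma_0,R_j\rangle$ and inverting $ba-\Lambda$ on the complement of $\Gamma_0$. The term $R_1$ is purely imaginary, and so is $p_1$.

The scalar symbol $\mathcal N=\Gamma^*\#l_-\#\Gamma=1+O(h)$ is real. Replace $\Gamma$ by $\Gamma\#\mathcal N^{-1/2}$ and $p$ by $\mathcal N^{1/2}\#p\#\mathcal N^{-1/2}$, with powers taken in the $\#$ product. This changes $p$ only at order $h^2$. After Borel summation, the corresponding operators satisfy
\begin{equation}
L_+L_-\hat\Gamma=\hat\Gamma P,\qquad\hat\Gamma^*L_-\hat\Gamma=1\label{inter}
\end{equation}
up to $\Oi$ on states concentrated in $\mathcal O$. Thus $P=\hat\Gamma^*L_-L_+L_-\hat\Gamma$ is symmetric and its symbol is real. The imaginary term $p_1$ must therefore vanish, and $p=\Lambda+O(h^2)$.

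The construction respects rotations, reflections and complex conjugation. Pass to momentum space, use polar coordinates there, and multiply wavefunctions by $\sqrt k$. Under such a change of variables Weyl symbols transform as scalars up to $O(h^2)$ \cite{Zworski}. The symbol does not depend on the polar angle, so in sector $m$ we obtain an operator in $k$ with symbol $p_\ell+O(h^2)$, smooth and even in $\ell$. The point $r=0$ causes no singularity, because $k>0$.

We define $P_m$ by extending this symbol outside a neighborhood of the pocket so that it exceeds $E_1$ and is constant at infinity. By ellipticity, its eigenfunctions with eigenvalues up to $E_2$ are concentrated in the pocket. These eigenvalues depend on the extension only at order $h^\infty$.

\subsubsection{Proof of Result 1}

Let $F_{nm}$ be orthonormal eigenfunctions of $P_m$ and set $f_{nm}=\hat\Gamma F_{nm}$. By Eq.~(\ref{inter}), the vectors $L_-^{1/2}f_{nm}$ are orthonormal up to $\Oi$ and
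\begin{equation}
\|(T-E_{nm})L_-^{1/2}f_{nm}\|=\Oi.\label{quasi}
\end{equation}
The spectral theorem gives (i).

For (ii), the lowest-band amplitude of a mode $f$ is $F=\hat\Gamma^*L_-f$. It is bounded, since $T\ge L_-^2-CL_-$ bounds $\|L_-f\|$. The adjoint of Eq.~(\ref{inter}) gives $(P-\epsilon^2)F=\Oi$ in $\mathcal O$. By ellipticity, $F$ is negligible near the boundary of the pocket, where $p_\ell>E_2$. Cutting $F$ off there by an operator $\chi$ gives $(P_m-\epsilon^2)\chi F=\Oi$. The inverse of $P_m-\epsilon^2$ has norm at most $h^{-J}$, so $\chi F=\Oi$.

For (iii) we use the one-dimensional Bohr-Sommerfeld theorem \cite{HR,CdV}. It applies to a real symbol $p_\ell+O(h^2)$, bounded with all derivatives, that exceeds $E_1$ outside a simple pocket. It states that the eigenvalues up to $E_2$ are
\begin{equation}
E_{nm}=\mathcal F_h\big(h(n+\tfrac12),\ell\big)+\Oi,\qquad\mathcal F_h=\mathcal F+O(h^2),\label{Fh}
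\end{equation}
where $\mathcal F$ is defined by $S(\mathcal F(I,\ell),\ell)=2\pi I$. The functions are uniformly smooth in $\ell$ and in $I\ge0$, including the bottom of the well. This proves Eq.~(\ref{BS}).

\subsection{Roton mode character}

\subsubsection{Effective momentum}

For a simple pocket, $F_{nm}$ concentrates on the closed orbit $p_\ell=E_{nm}$. Its limiting phase-space distribution is invariant under the flow of $p_\ell$, and is therefore uniform in the orbit time $t$. Equation (\ref{BdG}) gives $|u|^2+|v|^2=\frac12(|f|^2+|L_-f|^2/\epsilon^2)$. The effective momentum used in Ref.~\cite{Bisset}, which is the rms value of $k$ with this weight, thus obeys
\begin{equation}
\langle k_\rho\rangle^2=\frac{\oint k^2W\,dt}{\oint W\,dt}+o(1),\qquad W=E_{nm}\|\Gamma_0\|^2+\|a\Gamma_0\|^2,
\end{equation}
for the states $f_{nm}$ with $E_{nm}\ge c$. Together with Eq.~(\ref{BS}), this fixes each finger as a curve in the space $(m,\langle k_\rho\rangle,\epsilon)$.

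\subsubsection{Number and length of the fingers}

Take $V_1=0$. By Eq.~(\ref{D}), the limiting profile depends only on $\gamma$ and $D/\lambda^{3/2}$. Let $S_*(\ell)$ be the supremum of the areas of the simple pockets around the roton minimum. By Eq.~(\ref{BS}), sector $m$ holds $\lambda S_*(m/\lambda)/2\pi+o(\lambda)$ of the corresponding levels. At fixed $D/\lambda^{3/2}$, both the number of fingers and their length in $m$ therefore grow in proportion to $\lambda$.

The values reported in Ref.~\cite{Bisset} for $\lambda=20$ and $40$ are consistent with this scaling. The first finger appears at $D/\lambda^{3/2}\approx1.8$ in both cases. The instability occurs at $D/\lambda^{3/2}\approx2.7$ and $2.9$, with $3$ and $6$ fingers respectively.

\subsubsection{Avoided crossings}

By Eq.~(\ref{quasi}), the matrix element of $T$ between a roton state and any normalized state orthogonal to it is $\Oi$. This includes phonons, edge modes and axial excitations. An exact mode of energy $\epsilon$ has overlap at most $\Oi/|\epsilon^2-E_{nm}|$ with the roton. The finger dislocations of Ref.~\cite{Bisset} are therefore confined to detunings smaller than every power of $1/\lambda$.

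\subsection{Approach to instability and relation to Jona-Lasinio \textit{et al.}}

Let $V_1=0$. Evaluate $\Delta^2$, $k_r$ and $A$ at $\nu(0)$, and define
\begin{equation}
B=\partial_\nu\Lambda\,\frac{d\nu}{d(r^2)}\Big|_{r=0}=\tfrac12|\partial_\nu\Lambda|+O(h).
\end{equation}

\begin{result}
For $hn$ and $h|m|$ below a small constant, and uniformly up to the instability,
\begin{align}
\epsilon_{00}^2&=\Delta^2+h\sqrt{AB}+O(h^2),\label{e00}\\
\epsilon_{nm}^2-\epsilon_{00}^2&=\Big[2\sqrt{AB}\,hn+\frac{B}{k_r^2}h^2m^2\Big]\big[1+O(h+hn+h^2m^2)\big].\label{square}
\end{align}
\end{result}

To prove this, note that to quadratic order $p_\ell=\Delta^2+A(k-k_r)^2+B(s^2+\ell^2/k_r^2)$. The area of an ellipse and evenness in $\ell$ then give
\begin{equation}
\mathcal F=\Delta^2+2\sqrt{AB}\,I+B\ell^2/k_r^2+O((I+\ell^2)^2).
\end{equation}
Equation (\ref{e00}) follows from Eq.~(\ref{Fh}). The derivatives of $\mathcal F_h$ with respect to $I$ and $\ell^2$ are $2\sqrt{AB}$ and $B/k_r^2$, up to $O(I+\ell^2+h^2)$. Integrating them from $(h/2,0)$ gives Eq.~(\ref{square}).

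The lowest finger is thus a hyperbola in $m$. It is quadratic for $|m|\ll k_r\epsilon_{00}/(h\sqrt B)$ and linear for larger $|m|$, within the stated range. At the instability, meaning $\epsilon_{00}\ll\hbar\omega_\rho$, we find in physical units
\begin{equation}
\epsilon_{0m}\simeq\frac{\sqrt B}{k_r}\,|m|\,\hbar\omega_\rho,\qquad
\epsilon_{n0}\simeq(4AB)^{1/4}\sqrt n\;\hbar\sqrt{\omega_\rho\omega_z},\label{crit}
\end{equation}
for fixed nonzero $m$ and $n$. The ratios $\epsilon_{0m}/\epsilon_{01}\to|m|$ and $\epsilon_{n0}/\epsilon_{10}\to\sqrt n$ contain no parameters.

Setting $E_{00}=0$ in Eq.~(\ref{e00}) locates the threshold at the peak column density
\begin{equation}
\ncol(0)=N(\nu_c)+\frac{N'(\nu_c)}{2\lambda}\sqrt{\frac AB}+O(\lambda^{-2}).
\end{equation}
Below this value Proposition 1 gives a stable condensate. Just above it, Eq.~(\ref{quasi}) gives a negative eigenvalue of $T$ for any positive solution within $\Oi$ of $\psi$.

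Reference \cite{JL} wrote an approximate equation for $\epsilon^2$ in the Thomas-Fermi limit and then linearized it about the gap $\Delta$. In our notation its spectrum is the first-order expansion of the square root of Eqs.~(\ref{e00}) and (\ref{square}), with effective frequency $\omega_*=h\sqrt{AB}/\Delta$. (Its further shift $m^2\to m^2-\frac14$ is of the same order as the anharmonic terms it omits.) That expansion requires $h(n+1)+h^2m^2\ll\Delta^2$. It fails near the instability however large $\lambda$ is, since at threshold $\Delta^2\simeq-h\sqrt{AB}$ is negative. Unequal spacing and linear growth in $m$ therefore arise even without anharmonicity, because it is $\epsilon^2$ that has an oscillator spectrum.

\subsection{Engineering angular rotons}

Now let $V_1>0$ and write $w=r^2$. The potential is strictly convex in $w$, so Eq.~(\ref{nuexp}) makes $\nu$ strictly concave in $w$. Suppose $d\nu/dw=0$ at some $w_0\ge0$. The column density then peaks at $\rho_{\max}=\lambda a_z\sqrt{w_0}$. We allow $w_0$ to depend on $h$, so as to cover both flat-topped profiles and wide rings.

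Evaluate $\Delta^2$, $k_r$ and $A$ at $\nu(w_0)$, and define
\begin{equation}
G=\tfrac12\partial_\nu\Lambda\,\frac{d^2\nu}{dw^2}>0,\qquad
\tilde A=A+\frac{4Gw_0^2}{k_r^2},\qquad
\sigma=\Big(\frac{\tilde A^2h^2}{4AG}\Big)^{1/6},\qquad
\mathcal E=\frac{\tilde Ah^2}{\sigma^2}=(4A\tilde AG)^{1/3}h^{4/3}.
\end{equation}
Let $e_0(\alpha)<e_1(\alpha)<\cdots$ be the eigenvalues of the Montgomery operator \cite{Montgomery}
\begin{equation}
\mathcal M(\alpha)=-\frac{d^2}{dt^2}+\Big(\frac{t^2}2-\alpha\Big)^2 .
\end{equation}
It is known that $e_0\to\infty$ as $|\alpha|\to\infty$, and that $e_0$ has a single critical point, which is a nondegenerate minimum \cite{PanKwek,Helffer,HP,HL}. It lies at $\alpha_*\approx0.35$, where $e_0\approx0.57$ \cite{HP}.

\begin{result}
Let $\alpha_m=(w_0-h^2m^2/k_r^2)/2\sigma^2$. Uniformly in $w_0$, for fixed $n$ and bounded $\alpha_m$,
\begin{equation}
\epsilon_{nm}^2=\Delta^2+\mathcal E\,e_n(\alpha_m)+O(h^2).\label{Mont}
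\end{equation}
With $k_{\rm rot}=k_r/a_z$, the softest roton has $|m|$ equal to one of the two integers adjacent to
\begin{equation}
k_{\rm rot}\sqrt{\rho_{\max}^2-\rho_c^2+O(\lambda^{2/3}a_z^2)},\qquad
\rho_c=\sqrt{2\alpha_*}\,\sigma\lambda a_z\propto\lambda^{2/3}a_z ,\label{msoft}
\end{equation}
and it has $m=0$ when the radicand is negative.

If $w_0\ge c$ and $|m|\le(1-c)k_{\rm rot}\rho_{\max}$, the low levels form pairs that are degenerate up to $\Oi$, with
\begin{equation}
\epsilon^2=\Delta^2+2h(2j+1)\sqrt{AG\,(w_0-h^2m^2/k_r^2)}+O(h^2),\qquad j=0,1,\dots\label{doublet}
\end{equation}
\end{result}

Near its minimum, $\Lambda=\Delta^2+A\kappa^2+G(w-w_0)^2+\cdots$, where $\kappa=k-k_r$. Put $d=w_0-\ell^2/k_r^2$ and $Y=s^2-d$. We prove the result by treating three ranges of $d$, with $\delta$ a small fixed number.

For $d\ge\delta^3$, $p_\ell$ has two minima, at $\kappa=0$ and $s=\pm\sqrt d$. The determinant of the quadratic form at each is $4AGd$, and Result 1 gives Eq.~(\ref{doublet}). Complex conjugation combined with a reflection preserves $m$ and reverses $s$. The two pockets therefore have the same levels up to $\Oi$. These levels lie at least $ch\gg\mathcal E$ above $\Delta^2$.

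For $d\le-\delta^3$, $p_\ell$ stays above $\Delta^2$ by a constant.

For $|d|\le\delta^3$ and $|\kappa|,|s|\le\delta$ we have $w-w_0=Y-[2w_0/k_r+O(\delta)]\kappa$. Hence $p_\ell-\Delta^2=[1+O(\delta)]\,q$, with
\begin{equation}
q=A\kappa^2+G\Big(Y-\frac{2w_0}{k_r}\kappa\Big)^2
=\tilde A\Big(\kappa-\frac{2Gw_0}{k_r\tilde A}Y\Big)^2+\frac{AG}{\tilde A}Y^2 .
\end{equation}
In the $s$ representation $\kappa$ is $h$ times a derivative, and a gauge transformation removes $Y(s)$ from the first square. With $s=\sigma t$ we have $Y=2\sigma^2(t^2/2-\alpha_m)$. The Weyl quantization of $q$ is thus unitarily equivalent to $\mathcal E\mathcal M(\alpha_m)$.

Outside this neighborhood we replace $p_\ell-\Delta^2$ and $q$ by a common bounded positive symbol, which shifts the low levels by $\Oi$. The Fefferman-Phong inequality \cite{Hormander} states that a nonnegative symbol with bounded derivatives has a quantization bounded below by $-Ch^2$. Applying it to both sides of the comparison, and using the min-max principle, gives
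\begin{equation}
E_{nm}-\Delta^2=[1+O(\delta)]\,\mathcal Ee_n(\alpha_m)+O(h^2)\label{rough}
\end{equation}
for all levels within a small constant of $\Delta^2$. The softest roton therefore has bounded $\alpha_m$.

For bounded $\alpha_m$, each of $\kappa$, $s^2$ and $d$ scales as $h^{2/3}$. The difference $p_\ell-\Delta^2-q$ is cubic in these quantities, so it is of order $h^2$, as is the remainder in the symbol of $P_m$. Taylor expansion gives $\mathcal E[\mathcal M(\alpha_m)+O(h^{2/3})]$, with polynomial corrections at each order. The eigenvalues of $\mathcal M$ are simple and its eigenfunctions are Schwartz functions. Perturbation theory thus gives approximate eigenfunctions to all orders, and Eq.~(\ref{rough}) identifies the level to which each belongs. We obtain
\begin{equation}
E_{nm}=\Delta^2+\mathcal E\big[e_n(\alpha_m)+h^{2/3}\mathcal R_n(\alpha_m;h)\big]+\Oi.
\end{equation}
Here $\mathcal R_n$ is uniformly smooth in $\alpha$, because the symbol is smooth in $\ell^2$. This proves Eq.~(\ref{Mont}).

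For $n=0$ the bracket has a single nondegenerate minimum, at $\alpha_*+O(h^{2/3})$, and is monotonic on either side. The values $\alpha_m$ decrease with $|m|$ from $w_0/2\sigma^2$. If this starting value lies below the minimum point, $m=0$ is lowest. Otherwise the lowest level is at one of the two values $\alpha_m$ adjacent to that point. Solving for $m$ gives Eq.~(\ref{msoft}) and completes the proof.

There is thus a range of biconcave condensates, $0<\rho_{\max}\lesssim\rho_c$, whose softest roton is radial. Beyond it $m_{\rm soft}$ rises as a square root. For a wide ring,
\begin{equation}
m_{\rm soft}=k_{\rm rot}\rho_{\max}-\alpha_*k_r\Big(\frac{\tilde A^2}{4AG}\Big)^{1/3}\frac{\lambda^{1/3}}{\sqrt{w_0}}+O(1).
\end{equation}
The first term is the estimate of Ref.~\cite{Bisset}, and the correction is unbounded as $\lambda\to\infty$. Equation (\ref{doublet}) accounts for the merging of the first two fingers at low $m$ seen in that work. The two degenerate states are rotons with inward and outward radial momentum, both confined to the ring.

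\section{Conclusion and outlook}

We have derived the roton fingers of a trapped dipolar BEC from the three-dimensional BdG equations, with error bounds in $1/\lambda$. One quantization rule gives their energies and their number, and its orbits give their momenta. Near the instability and in ring shaped condensates the spectrum takes the universal forms (\ref{crit}) and (\ref{Mont}).

Our results are asymptotic statements within Bogoliubov theory. We have assumed the slab property (\ref{R}), and we have not excluded other stationary states. We have not evaluated the constants in the error terms or performed numerical calculations. The accuracy at $\lambda=20$ to $40$ remains to be tested, and the results are not expected to describe the spontaneously biconcave states at $\lambda\sim8$ \cite{Ronen}. Beyond-mean-field corrections will also matter sufficiently close to threshold.

Two tests are direct. In a harmonic trap, $\epsilon^2$ plotted against $m^2$ should give equally spaced parallel lines for the low fingers. With a Gaussian perturbation, $m_{\rm soft}^2$ plotted against $\rho_{\max}^2$ should leave zero only at the nonzero value $\rho_c^2$.

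\appendix
\section{Proof of Proposition 1}

We first solve a convex problem in which the attraction acts only at small $k$. We show that its solution varies too slowly to notice the difference, and then correct it to an exact solution. Set
\begin{equation}
Z=\ln(1/h),\qquad\delta=Z^{-2},\qquad\eta=(hZ)^{1/3}.
\end{equation}
The condensate and the eigenfunctions of $L_\pm$ with bounded eigenvalue decay in the classically forbidden regions. They are $\Oi$ for $|z|>Z$ and outside a fixed disc in $\mathbf x$, so we may ignore these regions.

\subsection{The auxiliary problem}

Let $\tilde K=\zeta K\chi\zeta$. The smooth cutoffs $\chi(k)$ and $\zeta(z)$ equal one for $k\le\delta$ and $|z|\le Z$, and vanish beyond twice these values. The $j$th momentum derivatives of $ke^{-k|z|}$ are $O(k^{1-j})$, uniformly in $z$. The kernel $\mathcal K$ of $\tilde K$ therefore obeys
\begin{equation}
|\nabla_y^j\mathcal K|\le C\delta^{3+j}(1+\delta|\mathbf y|)^{-3-j},\qquad\int\mathcal K\,d^2y=0 .\label{kernel}
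\end{equation}
In particular, $\tilde K$ has norm $O(\delta Z)=o(1)$ on every $L^p$.

With $\tilde K$ in place of $K$, the Gross-Pitaevskii functional at fixed $\mu$ is coercive and strictly convex in $\psi^2$. It has a unique positive minimizer $\psi$, which is cylindrically symmetric and continuous in $\mu$. A tilde marks quantities built with $\tilde K$. The maximum principle gives $\|\psi\|_\infty^2\le C+\|\tilde\Phi\|_\infty$, so $\psi$ is bounded and $\|\tilde\Phi\|_\infty=o(1)$.

\subsection{Comparison with the slab}

Fix $\mathbf y_0$, and put $\nu_0=\mu-V(h|\mathbf y_0|)$ and $\vartheta=\|\tilde\Phi\|_\infty+C\eta^2$. Work on the disc of radius $R=\eta^2/h$ about $\mathbf y_0$, with $\tilde\Phi$ held fixed.

Any nonnegative subsolution $\psi_1$ that lies below $\psi$ on the boundary does so inside. This follows from $(\tilde L_-+\psi_1^2+\psi_1\psi)(\psi_1-\psi)\le0$ and $\tilde L_-\ge0$. If $j_0$ is the first zero of the Bessel function $J_0$, then $J_0(j_0|\mathbf y-\mathbf y_0|/R)\,\phi_{\nu_0-\vartheta}$ is such a subsolution, since $R^{-2}\ll\eta^2$.

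For an upper bound put $\varphi=\psi-\phi_\nu$, with $\nu=\nu_0+\vartheta$. Where $\varphi>0$,
\begin{equation}
(-\tfrac12\nabla_y^2+H_z+\phi_\nu^2-\nu+\eta^2)\varphi\le0 .
\end{equation}
Thus $Q=\int\varphi_+^2dz$ satisfies $\nabla_y^2Q\ge4\eta^2Q$. The same argument on the whole plane, with $\nu=\nu_{\max}+1$, gives $\psi\le\phi_{\nu_{\max}+1}\le Ce^{-z^2/4}$. Hence $Q$ is bounded, and on the disc $Q(\mathbf y_0)\le C/I_0(2\eta R)=C/I_0(2Z)\le\eta^4$. Altogether,
\begin{equation}
\phi_{\nu_0-\vartheta}\le\psi(\mathbf y_0,\cdot)\le\phi_{\nu_0+\vartheta}+O(\eta^2),\label{sandwich}
\end{equation}
with the error in $L^2(dz)$.

It follows that $\int|\psi^2-\phi_{\mu-V}^2|\,dz\le C\vartheta$. By Eq.~(\ref{kernel}) and the Lipschitz property, $\tilde K\phi_{\mu-V}^2=O(hZ)$. Therefore $\|\tilde\Phi\|_\infty\le C\delta\vartheta+C\eta^3$, which gives $\vartheta=O(\eta^2)$. The lower bound in Eq.~(\ref{sandwich}) now yields
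\begin{equation}
\tilde L_+\ge\tilde L_-+\psi^2,\qquad\tilde L_-\ge-\tfrac12\nabla_y^2+(V-\mu)_+-C\eta^2 .\label{coerc}
\end{equation}

\subsection{Removing the cutoff}

Elliptic regularity bounds all derivatives of $\psi$ in $(\mathbf y,z)$. By Eq.~(\ref{sandwich}), on each unit disc $\psi$ is within $O(\eta)$ of a function of $z$ alone. Interpolation gives $\|\nabla_y\psi\|_\infty\le\tau^3$, with $\tau=\eta^{1/6}$.

Let $X_j=\|\nabla_y^j\psi\|_{L^2}$, so that $X_0\le C/h$. Differentiate the auxiliary equation $j$ times in $\mathbf y$ and pair it with $\nabla_y^j\psi$. The terms containing $\nabla_y^j\psi$ form $\tilde L_+$, to which we apply Eq.~(\ref{coerc}). Each remaining cubic term has at least two differentiated factors. The H\"older and Gagliardo-Nirenberg inequalities, applied to $\nabla_y\psi$, bound these terms and give
\begin{equation}
X_{j+1}^2\le CX_j\Big(\tau^2X_j+\tau^3X_{j-1}+\tau^6X_{j-2}+\sum_{i=1}^jh^iX_{j-i}\Big)+\Oi .
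\end{equation}
Terms with a negative index are absent. By induction $X_j\le C_j\tau^j/h$. Interpolating with the uniform bounds, we find a $\beta>0$ such that
\begin{equation}
\|\nabla_y^j\psi\|_\infty\le C_jh^{\beta j}\quad\text{for all }j.\label{slow}
\end{equation}
Since $\delta$ is only logarithmically small, the Fourier components of $\psi$ and $\psi^2$ with $k\ge c\delta$ are $\Oi$. Hence $\psi$ solves the true GPE up to $\Oi$ in every Sobolev norm.

\subsection{Smoothness in the bulk}

We show by induction on $j\ge1$ that $\nabla_y^j\psi$ and $\nabla_y^j\tilde\Phi$ are $O(h^j)$ on compact subsets of the bulk. The norms are $L^\infty(dz)$ for both, and also $L^2(dz)$ for $\psi$.

Let $M(t)$ be the supremum of $\|\nabla_y^j\psi\|_{L^2(dz)}$ over $\{V<\mu-t\}$, and take $t_0/2\le t'<t\le t_0$. Split the source $\psi^2$ into a part supported in $\{V<\mu-t'\}$ and a distant part. On an intermediate set, Eq.~(\ref{kernel}) and the induction hypothesis give
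\begin{equation}
|\nabla_y^j\tilde\Phi|\le C\delta M(t')+Ch^j(t-t')^{-j}.
\end{equation}
The differentiated equation is
\begin{equation}
\big(-\tfrac12\nabla_y^2+H_z+V-\mu-\tilde\Phi+3\psi^2\big)\nabla_y^j\psi=\psi\nabla_y^j\tilde\Phi+O(h^j).
\end{equation}
By Eq.~(\ref{sandwich}), the axial operator on the left is at least $c$. The maximum principle for the $L^2(dz)$ norm then gives $M(t)\le C\delta M(t')+Ch^j(t-t')^{-j}$. As $C\delta\to0$, iteration over nested sets with geometrically shrinking gaps gives $M(t_0)\le Ch^j$. Local elliptic estimates supply the $L^\infty$ bound and close the induction. All $\mathbf x$ derivatives of $\psi$ are thus bounded, and interpolation gives the same for mixed derivatives, with rapid decay in $z$.

Now consider the true $\Phi$ in the bulk. On the smooth part of $\psi^2$ we use $\frac k2e^{-k|z|}=\frac k2+O(k^2|z|)$, where $k$ acts as $h(-\nabla_x^2)^{1/2}$. On the distant part we use the real-space kernel $(2z^2-y^2)/[4\pi(y^2+z^2)^{5/2}]$. Both give
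\begin{equation}
\Phi=\tfrac12\gamma h(-\nabla_x^2)^{1/2}\ncol+O(h^2(1+|z|)).
\end{equation}
With $\bar\nu=\mu-V+\Phi|_{z=0}$, the GPE becomes $(H_z+\psi^2-\bar\nu)\psi=O(h^2)$. Its linearization at $\phi_{\bar\nu}$ is invertible, so $\psi=\phi_{\bar\nu}+O(h^2)$ and $\nu=\bar\nu+O(h^2)$. This proves Eq.~(\ref{LDA}). The difference $\ncol-N(\mu-V)$ is $O(\eta^2)$ everywhere, and $O(h)$ with all derivatives in the bulk. This gives Eq.~(\ref{nuexp}).

\subsection{Gaps of the auxiliary operators}

Let $\mathcal Q=\{V\le\mu+C_1\eta^2,\ |z|\le1\}$, with $C_1$ large. We claim that $\psi\ge h^C$ on $\mathcal Q$. The subsolution $\sqrt\nu e^{-z^2/2}$ lies below $\phi_\nu$. By Eq.~(\ref{sandwich}), $\psi\ge\eta e^{-z^2/2}$ wherever $\mu-V\ge C\eta^2$.

Every other point of $\mathcal Q$ lies, in the plane, within $R_1/2$ of the center $\mathbf y_1$ of a disc of radius $1/\eta$ in that region, where $R_1=CZ/\eta$. For $C_2$ large,
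\begin{equation}
\eta\big(e^{-C_2\eta|\mathbf y-\mathbf y_1|}-e^{-C_2\eta R_1}\big)e^{-z^2/2}
\end{equation}
is a subsolution on $1/\eta\le|\mathbf y-\mathbf y_1|\le R_1$. Since $\eta R_1=C\ln(1/h)$, the claim follows.

Equations (\ref{sandwich}) and (\ref{coerc}) give $\tilde L_-+1_{\mathcal Q}\ge c\eta^2$. Together with $\tilde L_-\ge0$ and the claim, this gives $\tilde L_+\ge h^{C_3}$ for some $C_3$. We also have $\langle f,\tilde L_-f\rangle=\frac12\int\psi^2|\nabla(f/\psi)|^2$. The Poincar\'e inequality on the connected set $\mathcal Q$ then bounds the second eigenvalue of $\tilde L_-$ below by a power of $h$.

\subsection{The exact solution}

Let $f$ be a unit eigenfunction of the true $L_+$, built from $\psi$, with eigenvalue $e\le h^{C_3}/2$. By Eq.~(\ref{slow}), for $k\ge\delta/10$ the operator $L_+$ is pseudodifferential in $\mathbf y$ with small parameter $h^\beta$, up to logarithms. This includes the edge of the condensate. Its symbol is $b(k,\mu-V)+O(h^c)$.

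For small $k$ we have $b\ge k^2/2$, because $H_z+3\phi_\nu^2-\nu\ge c\nu$ and $\|\phi_\nu K\phi_\nu\|\le Ck\nu$. For other $k$, $b$ is positive except on the limiting soft set $\mathcal Z=\{k=k_r,\ \mu-V=\nu_c\}$. Ellipticity therefore gives $f=f_0+f_1+\Oi$, where $f_0$ has $k<\delta/5$ and $f_1$ is concentrated near $\mathcal Z$. Each part satisfies the eigenvalue equation up to $\Oi$. On $f_0$ the operators $L_+$ and $\tilde L_+$ agree up to $\Oi$, so $f_0=\Oi$. If $\mathcal Z$ is empty, no such $f$ exists.

Otherwise use the reduction of Sec.~\ref{fingers} near $\mathcal Z$. Write $f=L_-\hat\Gamma F+f_\perp$ with $F=\hat\Gamma^*f$. By Eq.~(\ref{inter}), $\hat\Gamma^*f_\perp=\Oi$ and
\begin{equation}
e=\langle F,PF\rangle+\langle f_\perp,L_+f_\perp\rangle+\Oi .
\end{equation}
On $\mathcal Z$ we have $b\ge0$, with kernel spanned by $a\Gamma_0$. Hence $b+\Gamma_0\Gamma_0^*\ge c$ nearby, and G{\aa}rding's inequality bounds the second term below by $c\|f_\perp\|^2-\Oi$. Thus $e\ge cE_{\min}-\Oi$ for small positive $E_{\min}$.

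Under either hypothesis of the proposition, $L_+$ is therefore bounded below by a power of $h$. The residual in the GPE is $\Oi$, so the contraction mapping theorem gives an exact symmetric solution within $\Oi$ of $\psi$, in every Sobolev norm. The polynomial bounds on $L_+$ and on the second eigenvalue of $L_-$ survive this change. The exact solution is then the ground state of its $L_-$, so it is positive, and $L_-\ge0$, $L_+>0$. This proves stability.

\begin{thebibliography}{99}
\bibitem{Santos} L.~Santos, G.~V.~Shlyapnikov, and M.~Lewenstein, Phys. Rev. Lett. \textbf{90}, 250403 (2003).
\bibitem{Chomaz} L.~Chomaz \textit{et al.}, Nat. Phys. \textbf{14}, 442 (2018).
\bibitem{Schmidt} J.-N.~Schmidt \textit{et al.}, Phys. Rev. Lett. \textbf{126}, 193002 (2021).
\bibitem{Ronen} S.~Ronen, D.~C.~E.~Bortolotti, and J.~L.~Bohn, Phys. Rev. Lett. \textbf{98}, 030406 (2007).
\bibitem{Bisset} R.~N.~Bisset, D.~Baillie, and P.~B.~Blakie, Phys. Rev. A \textbf{88}, 043606 (2013).
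\bibitem{JL} M.~Jona-Lasinio, K.~{\L}akomy, and L.~Santos, Phys. Rev. A \textbf{88}, 013619 (2013).
\bibitem{Juhasz} P.~Juh\'asz \textit{et al.}, \textit{How to realise a homogeneous dipolar Bose gas in the roton regime}, arXiv:2112.12737.
\bibitem{Csordas} A.~Csord\'as, R.~Graham, and P.~Sz\'epfalusy, Phys. Rev. A \textbf{56}, 5179 (1997).
\bibitem{LF} R.~G.~Littlejohn and W.~G.~Flynn, Phys. Rev. A \textbf{44}, 5239 (1991).
\bibitem{PST} G.~Panati, H.~Spohn, and S.~Teufel, Adv. Theor. Math. Phys. \textbf{7}, 145 (2003).
\bibitem{Zworski} M.~Zworski, \textit{Semiclassical Analysis} (AMS, Providence, 2012), Chaps.~4, 8 and 9.
\bibitem{HR} B.~Helffer and D.~Robert, Ann. Inst. Henri Poincar\'e A \textbf{41}, 291 (1984).
\bibitem{CdV} Y.~Colin de Verdi\`ere, Ann. Henri Poincar\'e \textbf{6}, 925 (2005).
\bibitem{Montgomery} R.~Montgomery, Commun. Math. Phys. \textbf{168}, 651 (1995).
\bibitem{PanKwek} X.-B.~Pan and K.-H.~Kwek, Trans. Amer. Math. Soc. \textbf{354}, 4201 (2002).
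\bibitem{Helffer} B.~Helffer, Colloq. Math. \textbf{118}, 391 (2010).
\bibitem{HP} B.~Helffer and M.~Persson, \textit{Spectral properties of higher order anharmonic oscillators}, arXiv:0912.0872. The numerical values are due to V.~Bonnaillie-No\"el.
\bibitem{HL} B.~Helffer and M.~L\'eautaud, \textit{On critical points of eigenvalues of the Montgomery family of quartic oscillators}, arXiv:2209.13923.
\bibitem{Hormander} L.~H\"ormander, \textit{The Analysis of Linear Partial Differential Operators III} (Springer, Berlin, 1985), Sec.~18.6.
\end{thebibliography}

\end{document}
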